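\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\Pt}{\mathcal P_2}
\newcommand{\C}{\mathcal C}
\newcommand{\Lg}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Kolmogorov equations of nonlinear filtering]{A short proof of well-posedness for the Kolmogorov equations of nonlinear filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

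\begin{abstract}
We give a short proof of existence and uniqueness of classical solutions to the backward Kolmogorov equations that Martini attached to the Zakai and Kushner--Stratonovich equations. It rests on one short-time expansion of a weighted particle. It uses no approximation of functions of measures and no It\^o formula on spaces of measures, and the second equation follows from the first by homogeneity.

The original existence statement is false, as we show by examples. We prove uniqueness under the original hypotheses. We prove existence after corrections called for by these examples, the main one being H\"older continuity of the sensor function.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of the two main theorems of Martini \cite{M}, according to which the backward Kolmogorov equations of nonlinear filtering have unique classical solutions. The existence statements need to be corrected, and we do this as well.

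Linear partial differential equations on spaces of probability measures have been studied in connection with McKean--Vlasov dynamics, for smooth coefficients in \cite{BLPR} and for H\"older coefficients with nondegenerate noise in \cite{CF}. In filtering (see \cite{BC}) the flow of measures is itself random, so second derivatives with respect to the measure appear. The resulting equations were introduced in \cite{M}. The later works \cite{M2,BEHZ} concern viscosity solutions, and we know of no other proof of classical solvability.

Given coefficients $f,\sigma,\bar\sigma,h$ on $\R^d$, put
\[
A\psi=f\cdot D\psi+\tfrac12\operatorname{tr}\big((\sigma\sigma^\top+\bar\sigma\bar\sigma^\top)D^2\psi\big),
\qquad \Gamma\psi=h\psi+\bar\sigma^\top D\psi .
\]
The Zakai and Kushner--Stratonovich equations are
\begin{align}
\mathrm d\rho_t(\psi)&=\rho_t(A\psi)\de t+\rho_t(\Gamma\psi)\cdot\mathrm dY_t,\label{zakai}\\
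\mathrm d\Pi_t(\psi)&=\Pi_t(A\psi)\de t+\big(\Pi_t(\Gamma\psi)-\Pi_t(h)\Pi_t(\psi)\big)\cdot\mathrm dI_t,\label{ks}
\end{align}
for $\psi\in C^2_b(\R^d)$, where $Y$ and $I$ are Brownian motions. In terms of the linear functional derivatives $\delta u(\mu,x)$ and $\delta^2u(\mu,x,y)$, their generators are
\begin{align*}
\Lg u(\mu)&=\la\mu,A\,\delta u(\mu)\ra+\tfrac12\la\mu\otimes\mu,\Gamma_x\cdot\Gamma_y\,\delta^2u(\mu)\ra,\\
\Lg^{KS}u(\pi)&=\la\pi,A\,\delta u(\pi)\ra+\tfrac12\big\la\pi\otimes\pi,(\Gamma_x-\pi(h))\cdot(\Gamma_y-\pi(h))\,\delta^2u(\pi)\big\ra .
\end{align*}
The Kolmogorov equations, posed for $s\in[0,T]$ on positive measures and on probability measures respectively, are
\begin{align}
\partial_su+\Lg u&=0,\qquad u(\cdot,T)=\Phi,\label{KZ}\\
\partial_su+\Lg^{KS}u&=0,\qquad u(\cdot,T)=\Phi.\label{KKS}
\end{align}

In \cite{M} the coefficients $f,\sigma,\bar\sigma$ are bounded and Lipschitz, $\sigma\sigma^\top$ is uniformly elliptic, $h$ is bounded and Borel, and $\Phi$ lies in a class $\mathrm C^2_{\mathrm L}$ recalled in Section~\ref{s:calc}. The assertion is that each equation has a unique solution in that class with all derivatives bounded, given by the usual expectation. We prove uniqueness and the representation formula under exactly these hypotheses, and in a larger class. The existence assertion fails in three ways, as shown in Appendix~\ref{s:ex}.
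\begin{enumerate}
\item[a.] For discontinuous $h$, neither equation need have a classical solution. For existence we therefore take $h$ H\"older continuous, with any positive exponent.
\item[b.] For \eqref{KZ}, the derivatives $\partial_su$ and $D_x^2\delta u$ can be unbounded as the total mass grows. We therefore allow polynomial growth in the mass. This does not affect \eqref{KKS}.
\item[c.] The class $\mathrm C^2_{\mathrm L}$ requires bounded derivatives $D_x^2\delta^2u$ and $D_y^2\delta^2u$, which occur in neither equation. For \eqref{KZ} with H\"older $h$, this bound can fail even at a fixed measure. We drop the requirement for both datum and solution.
\end{enumerate}
With these changes both results hold (Theorems~\ref{t:Z} and~\ref{t:KS}), and the assumptions on $f,\sigma,\bar\sigma$ remain those of \cite{M}. If all coefficients are $C^2_b$, we also recover the full $\mathrm C^2_{\mathrm L}$ regularity. We do not determine the weakest assumptions under which that last conclusion holds.

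The proof in \cite{M} passes through three successive approximations of functions of measures and a five-step It\^o formula, and it treats \eqref{KKS} by a separate computation. Here the filter is an average of weighted particles, as in the Kallianpur--Striebel formula and in Kurtz and Xiong \cite{KX}. The generator is then read off from Taylor's formula. The use of Taylor's formula in place of empirical approximations is closest to Fadle, Talbi and Touzi \cite{FTT}, who treat conditional laws. Once the semigroup is known to preserve regularity, existence and uniqueness follow as in elementary semigroup theory \cite[Chapter~1]{EK}. Equation \eqref{KKS} reduces to \eqref{KZ} by the homogeneous extension familiar from control with partial observation \cite{Be}.

Regularity is the only delicate point. Our formulas for $\delta u$ and $\delta^2u$ are those of \cite{M}. There, their smoothness in space is deduced from a statement about deterministic test functions, although the test function $\delta\Phi(\rho_T)$ is random and correlated with the filter. We handle this correlation with the same short-time expansion that gives the generator. Freezing the coefficients over a short interval and estimating finite differences is an idea of Fournier and Printems \cite{FP} and of Debussche and Romito \cite{DR,Ro}, who use it for densities. The dyadic summation is the usual one in Schauder theory.

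Section~\ref{s:calc} fixes the function spaces and Section~\ref{s:filter} constructs the filter. Section~\ref{s:dyn} identifies the generator and studies the dependence on the initial condition. Sections~\ref{s:Z} and~\ref{s:KS} solve \eqref{KZ} and \eqref{KKS}.

\subsection{Notation and preliminaries}
We write $\M_2^+$ and $\Pt$ for the finite positive measures and the probability measures on $\R^d$ with finite second moment, both with the weak topology. We put $\la\mu,\varphi\ra=\mu(\varphi)=\int\varphi\de\mu$ and $|\mu|=\mu(\R^d)$. Let $\B$ be the completion of the finite signed measures under the norm
\[
\|\nu\|_*=\sup\{\nu(\varphi):\ \|\varphi\|_\infty+\|D\varphi\|_\infty\le1,\ \varphi\in C^1_b\}.
\]
This space is separable, $\|\delta_x-\delta_y\|_*\le|x-y|$, and the norm metrizes weak convergence of positive measures.

For real, vector or $\B$-valued random variables, $\|\cdot\|_p$ is the $L^p$ norm, with $p\in[2,\infty)$ arbitrary. The horizon $T<\infty$ is arbitrary and all times lie in $[0,T]$. Constants $C$ may depend on $T$, on exponents, and on the bounds assumed for the coefficients and for $\Phi$. They never depend on points, times or measures.

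\section{Differential calculus for functions of measures}\label{s:calc}

Throughout, $\M$ is either of the following convex sets, with its convex weight $m\ge1$:
\[
\M=\M_2^+,\quad m(\mu)=1+|\mu|;\qquad\qquad \M=\M_2^+\setminus\{0\},\quad m(\mu)=|\mu|+|\mu|^{-1}.
\]
The second choice is needed only for Section~\ref{s:KS}.

\begin{definition}
A linear functional derivative of $\Phi\colon\M\to\R$ is a function $\delta\Phi(\mu,x)$ such that
\[
\Phi(\mu')-\Phi(\mu)=\int_0^1\big\la\mu'-\mu,\delta\Phi(\mu+\tau(\mu'-\mu))\big\ra\de\tau,\qquad\mu,\mu'\in\M,
\]
and $\delta^2\Phi(\mu,x,y)$ denotes the derivative of $\delta\Phi(\cdot,x)$. For $q\ge0$ we write $\Phi\in\C_q(\M)$ if
\[
\Phi,\quad\delta\Phi,\quad D_x\delta\Phi,\quad D_x^2\delta\Phi,\quad\delta^2\Phi,\quad D_x\delta^2\Phi,\quad D_y\delta^2\Phi,\quad D_xD_y\delta^2\Phi
\]
exist, are jointly continuous and are bounded by $Cm(\mu)^q$. If this also holds for $D_x^2\delta^2\Phi$ and $D_y^2\delta^2\Phi$, we write $\Phi\in\C_q^+(\M)$. A family is \emph{bounded} in one of these classes if one constant $C$ serves all its members. The classes $\C_0(\Pt)$ and $\C^+_0(\Pt)$ are defined in the same way.
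\end{definition}

The class $\mathrm C^2_{\mathrm L}$ of \cite{M} is $\C_0^+$. On $\M$ the derivatives are unique, as one sees by taking $\mu'=\mu+\tau\delta_x$. For $\Phi\in\C_q(\M)$ and signed measures $b,b'$ we have
\begin{equation}\label{forms}
|\la b,\delta\Phi(\mu)\ra|\le Cm(\mu)^q\|b\|_*,\qquad
|\la b\otimes b',\delta^2\Phi(\mu)\ra|\le Cm(\mu)^q\|b\|_*\|b'\|_*,
\end{equation}
the second by integrating one variable at a time. Both pairings therefore extend to $b,b'\in\B$. They are jointly continuous in $(\mu,b,b')$, by dominated convergence and density.

We also need a classical fact about second differences (compare \cite[Chapter~V]{St}).

\begin{lemma}\label{l:diff}
Let $0<\gamma<1$, and let $F$ be a continuous map from $\R^d$ to a Banach space with
$\|F(x+k)-2F(x)+F(x-k)\|\le M|k|^{1+\gamma}$ for all $x,k$. Then $F$ is $C^1$, and for unit vectors $e$ and $r>0$,
\[
\Big\|\partial_eF(x)-\frac{F(x+re)-F(x)}r\Big\|\le CMr^\gamma,\qquad
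\|\partial_eF(x)-\partial_eF(y)\|\le CM|x-y|^\gamma .
\]
\end{lemma}

\begin{proof}
Call the difference quotient $Q_r(x)$. Since $\|Q_{2r}-Q_r\|\le Mr^\gamma$, the functions $Q_{2^{-j}r}$ converge uniformly to a continuous limit within $CMr^\gamma$ of $Q_r$. Integration along lines shows that the limit is $\partial_eF$. For $r=|x-y|$, the vector $r(Q_r(x)-Q_r(y))$ is the difference of two second differences centred at $(x+y+re)/2$, with steps at most $r$. This gives the second bound.
\end{proof}

\section{The filtering equations and their particle representation}\label{s:filter}

The following hypotheses, which are those of \cite{M}, are in force from now on.

\begin{hypotheses}\label{H}
The maps $f\colon\R^d\to\R^d$ and $\sigma,\bar\sigma\colon\R^d\to\R^{d\times d}$ are bounded and Lipschitz, $\sigma\sigma^\top$ is uniformly elliptic, and $h\colon\R^d\to\R^d$ is bounded and Borel.
\end{hypotheses}

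Let $P_t$ be the semigroup of the diffusion on $\R^d$ with generator $A$. Our only input from parabolic theory is the classical estimate for its transition density $G_t(x,z)$; see \cite[Chapter~IV, \S13]{LSU} and \cite[Chapter~6]{Fr}. The density is $C^2$ in $x$, and
\begin{equation}\label{gauss}
|D_x^jG_t(x,z)|\le Ct^{-(d+j)/2}e^{-|x-z|^2/(Ct)},\qquad j=0,1,2.
\end{equation}
Since $\int D_x^2G_t(x,z)\de z=0$, it follows that
\begin{equation}\label{P1}
|g(z)-g(x)|\le M\Big(1+\frac{|z-x|^2}t\Big)\ \text{ for all }z
\quad\Longrightarrow\quad|D^2P_tg(x)|\le\frac{CM}t .
\end{equation}
In particular $|D^2P_tf|\le Ct^{-1/2}$, so $P_t\,\mathrm{id}=\mathrm{id}+\int_0^tP_sf\de s$ has bounded second derivatives. Applying \eqref{P1} to $g$ minus its tangent affine function at $x$, we obtain
\begin{equation}\label{P2}
\|D^2P_tg\|_\infty\le C\|g\|_{C^2}.
\end{equation}

\subsection{Weighted particles}
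Let $Y,W,W'$ be independent $d$-dimensional Brownian motions under a probability $\mathbb Q$ with expectation $\E$. Let $\E_W$ denote integration over $(W,W')$ with $Y$ fixed. Put $\theta=\sigma^{-1}\bar\sigma h$, which is bounded, and solve
\begin{align*}
\mathrm dX_t^x&=f(X^x_t)\de t+\sigma(X^x_t)\de W_t+\bar\sigma(X^x_t)\de Y_t,&X_0^x&=x,\\
\mathrm dL_t^x&=L_t^x\big(h(X^x_t)\cdot\mathrm dY_t-\theta(X^x_t)\cdot\mathrm dW_t\big),&L_0^x&=1,
\end{align*}
choosing versions jointly measurable in $(x,\omega)$. Then $X^x$ has generator $A$. The weight $L^x$ is an exponential martingale, and $\sup_tL^x_t$ and $\sup_t1/L^x_t$ have moments of all orders, bounded in $x$. A prime indicates the same construction with $W'$ in place of $W$. Define
\[
Z_t^x(\psi)=\E_W[L_t^x\psi(X_t^x)],\qquad\rho_t^\mu=\int Z_t^x\,\mu(\mathrm dx),\qquad S_t\Phi(\mu)=\E[\Phi(\rho_t^\mu)].
\]

\begin{lemma}
For $\mu\in\M$, the process $\rho^\mu$ is a continuous $\M$-valued solution of \eqref{zakai}, and $\E Z_t^x=P_t(x,\cdot)$. Moreover
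\begin{equation}\label{mom}
\|m(\rho_t^\mu)\|_p\le Cm(\mu),\qquad\|Z_t^x-\delta_x\|_p\le C\sqrt t,\qquad\|\rho_t^\mu-\mu\|_p\le C|\mu|\sqrt t .
\end{equation}
If $\hat Z$ is constructed from $Y_{\eps+\cdot}-Y_\eps$, then
\begin{equation}\label{flow}
Z_{\eps+r}^x=\int\hat Z_r^y\,Z_\eps^x(\mathrm dy)=\E_W\big[L_\eps^x\,\hat Z_r^{X_\eps^x}\big],\qquad\text{and}\qquad S_{\eps+r}=S_\eps S_r .
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma\theta=\bar\sigma h$, the cross variation of $L$ and $X$ vanishes. Hence
\[
\mathrm d\big(L\psi(X)\big)=LA\psi(X)\de t+L\Gamma\psi(X)\cdot\mathrm dY+L(\sigma^\top D\psi-\theta\psi)(X)\cdot\mathrm dW .
\]
Applying $\E_W$ removes the last integral and commutes with the other two. Integration in $\mu$ then gives \eqref{zakai}. The same cancellation and Girsanov's theorem show that the weight $L_t$ does not change the law of $X_t$, that is, $\E Z_t^x=P_t(x,\cdot)$.

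The bound $\E\sup_tL_t^x(1+|X_t^x|^2)\le C(1+|x|^2)$ gives finite second moments and, by dominated convergence, continuous paths. The first estimate in \eqref{mom} is Jensen's inequality applied to $|\rho_t^\mu|/|\mu|$, which is an average of the weights $L^x_t$. The other two follow from $\|Z_t^x-\delta_x\|_*\le\E_W[|L_t^x-1|+|X_t^x-x|]$.

Finally, by pathwise uniqueness, after time $\eps$ the particle restarts from $X_\eps^x$ with the shifted noises, and the weights multiply. Integrating out $W$ gives the formula for $Z^x_{\eps+r}$. The semigroup property follows because $\hat Z$ is independent of the past.
\end{proof}

Under Hypotheses~\ref{H}, Lucic and Heunis \cite{LH} prove pathwise uniqueness and uniqueness in law for \eqref{zakai}, and uniqueness in law for \eqref{ks}. We use this only to identify our processes with those of \cite{M}.

\subsection{The short-time expansion}
Consider the increment of the particle and its Gaussian approximation,
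\[
\xi_\eps^x=(L_\eps^x-1,\ X_\eps^x-x),\qquad
\eta_\eps^x=\big(h(x)\cdot Y_\eps-\theta(x)\cdot W_\eps,\ \sigma(x)W_\eps+\bar\sigma(x)Y_\eps\big).
\]
Let $\N$ be a Borel set of Lebesgue measure zero outside which every point is a Lebesgue point of $h$. If $h$ is continuous we take $\N=\emptyset$.

\begin{lemma}\label{l:step}
We have $\|\xi_\eps^x\|_p+\|\eta^x_\eps\|_p\le C\sqrt\eps$, and $\|\xi_\eps^x-\eta_\eps^x\|_p=o(\sqrt\eps)$ for each $x\notin\N$. If $h$ is $\alpha$-H\"older, $0<\alpha\le1$, then
\begin{equation}\label{step}
\|\xi_\eps^y-\eta_\eps^x\|_p\le C\eps^{(1+\alpha)/2}\qquad\text{whenever }|x-y|\le\sqrt\eps .
\end{equation}
\end{lemma}

\begin{proof}
The Burkholder--Davis--Gundy inequality gives the first bound, and then
\[
\|\xi_\eps^y-\eta_\eps^x\|_p\le C\sqrt\eps\,\Big(\sqrt\eps+|x-y|+\sup_{s\le\eps}\|h(X_s^y)-h(x)\|_p\Big).
\]
This implies \eqref{step}. If $y=x\notin\N$, the supremum tends to zero by \eqref{gauss} and the boundedness of $h$.
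\end{proof}

\section{Dynkin formula and regularity with respect to the initial condition}\label{s:dyn}

\subsection{The generator}
The next statement takes the place of the It\^o formula.

\begin{proposition}\label{p:dynkin}
Let $\Phi\in\C_q(\M)$ and $\mu\in\M$.
\begin{enumerate}
\item[i.] If $\mu(\N)=0$, then $\eps^{-1}(S_\eps\Phi-\Phi)(\mu)\to\Lg\Phi(\mu)$ as $\eps\downarrow0$.
\item[ii.] For every $\mu$, the map $t\mapsto S_t\Phi(\mu)$ is Lipschitz with constant $Cm(\mu)^{q+2}$, and its right derivative at each $t>0$ is $S_t\Lg\Phi(\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\nu=\rho_\eps^\mu-\mu$. Taylor's formula along the segment gives
\[
\Phi(\rho_\eps^\mu)-\Phi(\mu)=\la\nu,\delta\Phi(\mu)\ra+\int_0^1(1-\tau)\la\nu\otimes\nu,\delta^2\Phi(\mu+\tau\nu)\ra\de\tau .
\]
The first term has expectation $\int_0^\eps\la\mu,P_sA\delta\Phi(\mu)\ra\de s=\eps\la\mu,A\delta\Phi(\mu)\ra+o(\eps)$. By \eqref{forms} and \eqref{mom} we also get
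\begin{equation}\label{lip}
|S_\eps\Phi-\Phi|\le C\eps\,m^{q+2}.
\end{equation}

For the second term, fix $\tau$ and $x,y\notin\N$, and write $R=\delta^2\Phi(\mu+\tau\nu)$, which depends on $Y$ only. Use two particles, $(L^x,X^x)$ and $(L'^y,X'^y)$, with increments $\xi$ and $\xi'$. Taking the double increment of the function $((l,z),(l',z'))\mapsto ll'R(z,z')$, we find
\[
\big\la(Z_\eps^x-\delta_x)\otimes(Z_\eps^y-\delta_y),R\big\ra=\E_W[\xi^\top H_\eps\,\xi'].
\]
Here $H_\eps$ is the average over $(a,a')\in[0,1]^2$ of the matrix
\[
\begin{pmatrix}R&l'D_{z'}^\top R\\ lD_zR&ll'D_zD_{z'}^\top R\end{pmatrix}
\quad\text{at }(l,z)=(1,x)+a\xi,\quad(l',z')=(1,y)+a'\xi'.
\]
The matrix $H_\eps$ is bounded in every $L^p$, uniformly in $\eps,\tau,x,y$. By joint continuity it converges in probability, hence in $L^2$, to its deterministic value $H_0$ at $\eps=0$. Lemma~\ref{l:step} now gives
\[
\eps^{-1}\E[\xi^\top H_\eps\xi']=\eps^{-1}\E[(\eta_\eps^x)^\top H_0\,\eta_\eps'^y]+o(1)=\Gamma_x\cdot\Gamma_y\,\delta^2\Phi(\mu,x,y)+o(1),
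\]
because $\eta^x$ and $\eta'^y$ are correlated only through $Y$. The left side is bounded uniformly in $\eps,\tau,x,y$. Integrating against $(1-\tau)\de\tau\,\mu(\mathrm dx)\mu(\mathrm dy)$ proves i.

For ii, write $S_{t+\eps}\Phi-S_t\Phi=S_t(S_\eps\Phi-\Phi)$ and use \eqref{lip} and \eqref{mom}. For $t>0$ we have $\E\rho_t^\mu(\N)=\la\mu,P_t1_\N\ra=0$. Thus i applies at $\rho^\mu_t$ almost surely, and dominated convergence concludes.
\end{proof}

\subsection{Differentiability of the filter}

\begin{proposition}\label{p:Z}
Let $h$ be $\alpha$-H\"older and $\gamma=\alpha/(2+\alpha)$. For $t>0$, the map $x\mapsto Z_t^x\in L^p(\Omega;\B)$ is $C^1$, and
\[
\|DZ_t^x\|_p\le C,\qquad\|DZ_t^x-DZ_t^y\|_p\le Ct^{-\gamma/2}|x-y|^\gamma .
\]
\end{proposition}

\begin{proof}
Assume first that $h$ is also Lipschitz. The constants $C$ below depend on $h$ only through its $C^\alpha$ norm. By the usual $L^p$ stability of Lipschitz equations, the maps $x\mapsto Z_t^x$ have a common Lipschitz constant. Let $K<\infty$ be one plus the smallest such constant.

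\emph{First step: a second difference.} Fix $x,k$ and $\eps$ with $0<|k|^2\le\eps\le t$. Put $V(y)=\hat Z^y_{t-\eps}$. This map is bounded and $K$-Lipschitz in $L^p$, and it is independent of $W$ and of $Y$ up to time $\eps$. By \eqref{flow}, $Z_t^y=\E_W[L_\eps^yV(X_\eps^y)]$. For $|y-x|\le|k|$, replace $(L_\eps^y,X_\eps^y)$ by $(1,y)+\eta_\eps^x$. By independence and \eqref{step}, this changes $Z_t^y$ by at most $CK\eps^{(1+\alpha)/2}$ in $L^p$. The result is
\[
F(y)=\int\kappa(w)\,V\big(y+\sigma(x)w+\bar\sigma(x)Y_\eps\big)\de w,\qquad
\kappa(w)=\big(1+h(x)\cdot Y_\eps-\theta(x)\cdot w\big)n_\eps(w),
\]
where $n_\eps$ is the density of $W_\eps$. With $z=x+\sigma(x)w+\bar\sigma(x)Y_\eps$, a change of variables gives
\[
F(x+k)-2F(x)+F(x-k)=\int\big[\kappa(w-\sigma(x)^{-1}k)-\kappa(w)\big]\big[V(z)-V(z-k)\big]\de w .
\]
Since $\int|D\kappa|\de w\le C\eps^{-1/2}(1+|Y_\eps|)$, the right side has $L^p$ norm at most $CK|k|^2\eps^{-1/2}$.

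For $|k|\le\sqrt t$, choose $\eps=t\,(|k|/\sqrt t)^{4/(2+\alpha)}$, which lies in $[|k|^2,t]$. Both errors are then at most $CK|k|(|k|/\sqrt t)^\gamma$, so
\begin{equation}\label{second}
\|Z_t^{x+k}-2Z_t^x+Z_t^{x-k}\|_p\le CKt^{-\gamma/2}|k|^{1+\gamma}.
\end{equation}
For $|k|>\sqrt t$ the same bound holds, because \eqref{mom} gives
\begin{equation}\label{crude}
\|Z_t^{x+k}-Z_t^x\|_p\le C\sqrt t+|k| .
\end{equation}

\emph{Second step: the bound on $K$.} Apply Lemma~\ref{l:diff} with $r=\lambda\sqrt t$, $0<\lambda\le1$, and bound the difference quotient by \eqref{crude}. Taking the supremum over $e,x,t$ yields $K\le C/\lambda+CK\lambda^\gamma$. For small $\lambda$ the last term is absorbed, so $K\le C$.

For general $h$, mollify it. The $C^\alpha$ norm does not increase, $X$ is unchanged, and $L_t^x$ converges in $L^p$. Hence the Lipschitz bound and \eqref{second}, with $K\le C$, pass to the limit. Lemma~\ref{l:diff} concludes.
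\end{proof}

In particular, $x\mapsto Z_t^x$ is bounded and continuous. By Skorokhod's representation theorem, it follows that for H\"older $h$,
\begin{equation}\label{cont}
\mu\mapsto\rho_t^\mu\in L^p(\Omega;\B)\quad\text{is continuous for the weak topology.}
\end{equation}

\section{The Kolmogorov equation of the Zakai process}\label{s:Z}

\begin{definition}
A \emph{classical solution} of \eqref{KZ} is a function $u\colon\M\times[0,T]\to\R$ such that the family $\{u(\cdot,s)\}$ is bounded in some $\C_q(\M)$, each $u(\mu,\cdot)$ is in $C^1([0,T])$, and \eqref{KZ} holds at every point.
\end{definition}

Every classical solution in the sense of \cite{M} is one in this sense. We begin with uniqueness, which needs no continuity of $h$.

\begin{proposition}\label{p:uniq}
If $u$ is a classical solution of \eqref{KZ}, then $u(\cdot,s)=S_{T-s}\Phi$.
\end{proposition}

\begin{proof}
Fix $\mu$ and put $F(t,s)=S_t[u(\cdot,s)](\mu)$. Since $|\partial_su|=|\Lg u|\le Cm^{q+2}$, the function $F$ is Lipschitz in $s$, with $\partial_sF=-S_t[\Lg u(\cdot,s)](\mu)$. By Proposition~\ref{p:dynkin} it is Lipschitz in $t$, uniformly in $s$, with right derivative $S_t[\Lg u(\cdot,s)](\mu)$. Thus $F$ is Lipschitz on $[0,T]^2$ and $(\partial_t+\partial_s)F=0$ almost everywhere. Hence $F(0,s)=F(T-s,T)$.
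\end{proof}

For existence we show that the semigroup preserves regularity.

\begin{proposition}\label{p:reg}
Let $h$ be H\"older and $\Phi\in\C_q(\M)$.
\begin{enumerate}
\item[i.] The family $\{S_t\Phi\}_{t\le T}$ is bounded in $\C_{q+1}(\M)$. The extra power of $m$ is needed only for $D_x^2\delta S_t\Phi$.
\item[ii.] If $f,\sigma,\bar\sigma,h$ are $C^2_b$ and $\Phi\in\C_q^+(\M)$, then the family is bounded in $\C_q^+(\M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\rho_t^\mu$ is linear in $\mu$, Fubini's theorem shows that the first two derivatives of $S_t\Phi$ are
\begin{equation}\label{vw}
v_t(\mu,x)=\E\la Z_t^x,\delta\Phi(\rho_t^\mu)\ra,\qquad
w_t(\mu,x,y)=\E\la Z_t^x\otimes Z_t^y,\delta^2\Phi(\rho_t^\mu)\ra .
\end{equation}

\emph{First step: all derivatives but one.} By \eqref{forms} and \eqref{mom}, these expressions are bounded linear and bilinear forms in $Z_t^x,Z_t^y\in L^4(\Omega;\B)$, of norm at most $Cm(\mu)^q$. By Proposition~\ref{p:Z}, for $t>0$ we may differentiate once in $x$ and once in $y$, replacing $Z$ by $DZ$. Hence $S_t\Phi$, $v_t$, $D_xv_t$, $w_t$, $D_xw_t$, $D_yw_t$ and $D_xD_yw_t$ are bounded by $Cm^q$. They are jointly continuous, by \eqref{cont}, the continuity of the pairings and uniform integrability.

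Moreover, $D_xw_t$ and $D_xD_yw_t$ are $\gamma$-H\"older in $x$ with constant $Cm^qt^{-\gamma/2}$. Since $w_r$ is the derivative of $v_r$, the function $\varphi=v_r(\rho_\eps^\mu,\cdot)-v_r(\mu,\cdot)$ therefore satisfies, by \eqref{mom},
\begin{equation}\label{phi}
\big\|\,\|\varphi\|_{C^1}\big\|_2\le Cm^{q+1}\sqrt\eps\quad(r\ge0),\qquad
\big\|\,\|\varphi\|_{C^{1+\gamma}}\big\|_2\le Cm^{q+1}\sqrt\eps\,r^{-\gamma/2}\quad(r>0).
\end{equation}
Here and below $m=m(\mu)$. Only $D_x^2v_t$ remains to be treated.

\emph{Second step: a covariance.} Let $P_\eps$ act on $x$ and $S_\eps$ on $\mu$, so that they commute, and put
\[
g_{r,\eps}=v_{r+\eps}-P_\eps S_\eps v_r .
\]
By \eqref{flow}, $v_{r+\eps}(\mu,x)=\E\la Z_\eps^x,v_r(\rho_\eps^\mu)\ra$. Since $\E Z_\eps^x=P_\eps(x,\cdot)$ and $v_r(\mu)$ is deterministic,
\[
g_{r,\eps}(\mu,x)=\E\la Z_\eps^x-\E Z_\eps^x,\varphi\ra .
\]
So \eqref{mom} and \eqref{phi} give
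\begin{equation}\label{g1}
|g_{r,\eps}|\le Cm^{q+1}\eps .
\end{equation}

To refine this, let $\psi\in C^{1+\gamma}_b$, $\xi=\xi^x_\eps$ and $\eta=\eta_\eps^x$. Taylor's formula gives
\[
\big|L_\eps^x\psi(X_\eps^x)-\psi(x)-\eta\cdot(\psi(x),D\psi(x))\big|
\le C\|\psi\|_{C^{1+\gamma}}\big(|\xi|^2+|\xi|^{1+\gamma}+|\xi-\eta|\big).
\]
Apply $\E_W$ and Lemma~\ref{l:step}. Simultaneously for all $\psi$, we get
\[
|Z_\eps^x(\psi)-\psi(x)-Y_\eps\cdot\Gamma\psi(x)|\le\mathcal E\,\|\psi\|_{C^{1+\gamma}},\qquad\|\mathcal E\|_2\le C\eps^{(1+\gamma)/2},
\]
where the random variable $\mathcal E$ does not depend on $\psi$. Taking expectations also gives $|P_\eps\psi(x)-\psi(x)|\le\|\mathcal E\|_2\|\psi\|_{C^{1+\gamma}}$. We may thus insert the random function $\varphi$, and by \eqref{phi},
\[
\big|g_{r,\eps}(\mu,x)-\E[Y_\eps\cdot\Gamma\varphi(x)]\big|\le Cm^{q+1}r^{-\gamma/2}\eps^{1+\gamma/2}.
\]
As $\|\Gamma\varphi\|_{C^\gamma}\le C\|\varphi\|_{C^{1+\gamma}}$, the function $x\mapsto\E[Y_\eps\cdot\Gamma\varphi(x)]$ has $C^\gamma$ norm at most $Cm^{q+1}r^{-\gamma/2}\eps$. Therefore, for $r>0$,
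\begin{equation}\label{g2}
|g_{r,\eps}(\mu,z)-g_{r,\eps}(\mu,x)|\le Cm^{q+1}\,\eps\,\Big(\frac\eps r\Big)^{\gamma/2}\Big(1+\frac{|z-x|}{\sqrt\eps}\Big)^\gamma .
\end{equation}

\emph{Third step: summation.} Fix $t>0$, and put $\eps_j=2^{-j}t$ and $U_j=P_{\eps_j}S_{\eps_j}v_{t-\eps_j}$. By \eqref{gauss} and \eqref{cont}, $D_x^2U_j$ exists and is jointly continuous. By \eqref{P2}, $|D_x^2U_0|\le Cm^q$. The semigroup properties give
\[
v_t-U_j=g_{t-\eps_j,\eps_j},\qquad U_j-U_{j-1}=P_{\eps_j}S_{\eps_j}\,g_{t-2\eps_j,\eps_j}.
\]
By the first identity and \eqref{g1}, $U_j\to v_t$ uniformly in $x$. To the second we apply \eqref{P1} and \eqref{mom}, using \eqref{g1} for $j=1$ and \eqref{g2} for $j\ge2$. This yields
\[
|D_x^2(U_j-U_{j-1})|\le Cm^{q+1}2^{-j\gamma/2}.
\]
The series converges uniformly in $x$ and locally uniformly in $\mu$. Hence $D_x^2v_t$ exists, is jointly continuous and is bounded by $Cm^{q+1}$. This proves i.

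For ii, write \eqref{vw} as
\[
v_t=\E\big[L_t^x\,\delta\Phi(\rho_t^\mu,X_t^x)\big],\qquad
w_t=\E\big[L_t^xL_t'^y\,\delta^2\Phi(\rho_t^\mu,X_t^x,X_t'^y)\big].
\]
The pair $(X,\log L)$ solves an equation with $C_b^2$ coefficients. It is therefore twice continuously differentiable in $x$ in every $L^p$, with derivatives bounded uniformly in $x$ and $t$ \cite[Chapter~2, \S8]{Kr}. Differentiating twice under the expectations proves ii.
\end{proof}

\begin{theorem}\label{t:Z}
Assume Hypotheses~\ref{H}, let $\Phi\in\C_q(\M)$, and put
\[
u(\mu,s)=\E[\Phi(\rho^\mu_{T-s})].
\]
\begin{enumerate}
\item[i.] Every classical solution of \eqref{KZ} equals $u$.
\item[ii.] If $h$ is H\"older, then $u$ is a classical solution. If moreover $\Phi\in\C_0(\M_2^+)$, in particular if $\Phi\in\mathrm C^2_{\mathrm L}$, then
\[
|D_x^2\delta u|\le C(1+|\mu|),\qquad|\partial_su|\le C(1+|\mu|)^2,
\]
while $u$ and the other derivatives required in $\C_0$ are bounded.
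\item[iii.] If $f,\sigma,\bar\sigma,h$ are $C^2_b$ and $\Phi\in\C^+_q(\M)$, then $\{u(\cdot,s)\}$ is bounded in $\C_q^+(\M)$. For $q=0$ this class is $\mathrm C^2_{\mathrm L}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part i is Proposition~\ref{p:uniq}, and the regularity in the measure variable in ii and iii is Proposition~\ref{p:reg}.

Let $h$ be H\"older. Then $\Lg\Phi$ is weakly continuous and bounded by $Cm^{q+2}$. Since $\rho^\mu$ has continuous paths, $t\mapsto S_t\Lg\Phi(\mu)$ is continuous. By Proposition~\ref{p:dynkin}\,ii, the map $t\mapsto S_t\Phi(\mu)$ is therefore $C^1$, with derivative bounded by $Cm^{q+2}$. As $\N=\emptyset$, Proposition~\ref{p:dynkin}\,i applies to $S_t\Phi$ at every measure and gives
\[
\partial_tS_t\Phi=\lim_{\eps\downarrow0}\eps^{-1}\big(S_\eps S_t\Phi-S_t\Phi\big)=\Lg S_t\Phi .
\]
This includes $t=T$, because the horizon was arbitrary. Setting $t=T-s$ gives \eqref{KZ}.
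\end{proof}

\section{The Kolmogorov equation of the Kushner--Stratonovich process}\label{s:KS}

For $\pi\in\Pt$ put $\Pi_t=\rho_t^\pi/|\rho_t^\pi|$. Taking $\psi=1$ in \eqref{zakai} shows that $|\rho_t^\pi|$ is the exponential martingale of $\int\Pi_t(h)\cdot\mathrm dY_t$. Under $\mathbb P^\pi=|\rho_T^\pi|\,\mathbb Q$, the process $I=Y-\int\Pi_t(h)\de t$ is a Brownian motion, and It\^o's formula for a quotient gives \eqref{ks}.

\begin{definition}
A \emph{classical solution} of \eqref{KKS} is a function $u\colon\Pt\times[0,T]\to\R$ such that $\{u(\cdot,s)\}$ is bounded in $\C_0(\Pt)$, each $u(\pi,\cdot)$ is in $C^1([0,T])$, and \eqref{KKS} holds at every point. The derivative $\partial_su$ is then bounded too.
\end{definition}

From now on $\M=\M_2^+\setminus\{0\}$. We extend functions on $\Pt$ to $\M$ by
\[
\hat\Phi(\mu)=|\mu|\,\Phi(\mu/|\mu|).
\]
By construction, $\E^{\mathbb P^\pi}[\Phi(\Pi_t)]=S_t\hat\Phi(\pi)$.

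\begin{lemma}\label{l:hom}
The extension maps bounded families in $\C_0(\Pt)$ to bounded families in $\C_1(\M)$, and likewise $\C_0^+(\Pt)$ to $\C_1^+(\M)$. Moreover $\Lg\hat\Phi=(\Lg^{KS}\Phi)^{\wedge}$.
\end{lemma}

\begin{proof}
When $\mu$ moves along a segment with velocity $\nu$, the measure $\pi=\mu/|\mu|$ moves along a segment with velocity $|\mu|^{-1}\int(\delta_y-\pi)\,\nu(\mathrm dy)$. The chain rule gives
\begin{align*}
\delta\hat\Phi(\mu,x)&=\Phi(\pi)+\la\delta_x-\pi,\delta\Phi(\pi)\ra,\\
\delta^2\hat\Phi(\mu,x,y)&=|\mu|^{-1}\big\la(\delta_x-\pi)\otimes(\delta_y-\pi),\delta^2\Phi(\pi)\big\ra .
\end{align*}
The regularity claims follow. The identity follows from $A1=0$ and $\Gamma(\psi-\pi(\psi))=\Gamma\psi-h\,\pi(\psi)$, whose integral against $\pi$ is $\la\pi,(\Gamma-\pi(h))\psi\ra$. We use the latter once in each variable.
\end{proof}

\begin{theorem}\label{t:KS}
Assume Hypotheses~\ref{H}, let $\Phi\in\C_0(\Pt)$, and put
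\[
u(\pi,s)=\E^{\mathbb P^\pi}[\Phi(\Pi_{T-s})].
\]
Every classical solution of \eqref{KKS} equals $u$. If $h$ is H\"older, then $u$ is a classical solution. If $f,\sigma,\bar\sigma,h$ are $C^2_b$ and $\Phi\in\mathrm C^2_{\mathrm L}(\Pt)$, then $\{u(\cdot,s)\}$ is bounded in $\mathrm C^2_{\mathrm L}(\Pt)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:hom}, the extension of a classical solution of \eqref{KKS} is a classical solution of \eqref{KZ} with datum $\hat\Phi$. By Theorem~\ref{t:Z} it equals $S_{T-s}\hat\Phi$, whose restriction to $\Pt$ is $u$.

Conversely, $S_{T-s}\hat\Phi$ is homogeneous of degree one, because $\rho^\mu$ is linear in $\mu$. So it is the extension of $u(\cdot,s)$. Since $m$ is constant on $\Pt$, Theorem~\ref{t:Z} gives the stated regularity of $u$, and Lemma~\ref{l:hom} turns \eqref{KZ} into \eqref{KKS}.
\end{proof}

\appendix
\section{Counterexamples to the original existence statement}\label{s:ex}

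Take $d=1$, $f=\bar\sigma=0$ and $\sigma=1$, and write $M_t(x)=|Z_t^x|$. All the data below satisfy the assumptions of \cite{M}. By the uniqueness proved above, the representation formula is the only candidate for a solution. For $\Phi(\mu)=\cos|\mu|$ we have
\[
\Lg\Phi(\mu)=-\tfrac12\mu(h)^2\cos|\mu| .
\]

\begin{example}[Discontinuous $h$]
Let $h=1_{\{0\}}$. Then $L\equiv1$ and the mass is conserved. For $\Phi=\cos|\mu|$ the candidate is $u=\Phi$, but $\Lg\Phi(\delta_0)\ne0$. So \eqref{KZ} has no classical solution.

For \eqref{KKS}, take $\Phi(\pi)=\pi(\psi)^2$ with $\psi\in C_b^2$ and $\psi(0)\ne\psi(1)$. The candidate is $u=\pi(P_{T-s}\psi)^2$. At $s=T$ and $\pi=\frac12(\delta_0+\delta_1)$,
\[
\partial_su+\Lg^{KS}u=\big(\pi(h\psi)-\pi(h)\pi(\psi)\big)^2=\tfrac1{16}(\psi(0)-\psi(1))^2\ne0 .
\]

Changing $h$ on a null set does not cure this in general. Let $h=1_{(0,\infty)}$ away from the origin, with any value at $0$, and let $\Phi=\cos|\mu|$. For $t=T-s>0$, a classical solution of \eqref{KZ} would satisfy, by Proposition~\ref{p:dynkin},
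\[
\tfrac12\E\big[Z_t^x(h)^2\cos M_t(x)\big]+A\delta u(\delta_x,x,s)=\tfrac12h(x)^2\,\E\big[M_t(x)^2\cos M_t(x)\big].
\]
The left side and the last expectation are continuous in $x$, and that expectation is nonzero for small $t$. Thus $h^2$ would be continuous, which it is not.
\end{example}

\begin{example}[The time derivative]
For any $h\not\equiv0$ and $\Phi=\cos|\mu|$, a solution has $\partial_su(\mu,T)=\frac12\mu(h)^2\cos|\mu|$. This is unbounded.
\end{example}

\begin{example}[Second derivatives in space]
Let $h(x)=\min(|x|^{1/2},1)$ and $t=k^2$, with $k\downarrow0$. Error terms are in $L^2$. From \eqref{zakai} and $Z_s^x(h)=P_sh(x)+O(\sqrt s)$ we get $M_t(x)=1+\int_0^tP_sh(x)\de Y_s+O(k^2)$. Hence $M_t(2)=1+Y_t+O(k^2)$, and
\[
\Delta_k:=M_t(k)-2M_t(0)+M_t(-k)=\int_0^tc_k(s)\de Y_s+O(k^2),
\]
where $c_k(s)=P_sh(k)-2P_sh(0)+P_sh(-k)$. By Brownian scaling, $c_k=O(k^{1/2})$ and
\[
\int_0^tc_k(s)\de s\sim ck^{5/2},\qquad c=2\int_0^1\E\big[|1+W_s|^{1/2}-|W_s|^{1/2}\big]\de s>0 .
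\]
Gaussian integration by parts now gives
\begin{equation}\label{blow}
k^{-2}\,\E\Big[\Delta_k\sin\frac{M_t(2)-1}k\Big]\sim c\,e^{-1/2}k^{-1/2}\longrightarrow\infty .
\end{equation}

Take $\Phi=\cos|\mu|$ and $\mu=k^{-1}\delta_2$, with $1/k$ a period of the sine. By \eqref{vw}, the left side of \eqref{blow} is minus a second difference quotient of $v_t(\mu,\cdot)$. So $D_x^2\delta u$ is unbounded.

Next take $\Phi=g(|\mu|)$ with $g\in C_b^2(\R)$. The second difference quotient of $w_t(\delta_2,\cdot,2)$ at $0$ is
\[
\Lambda_k(g)=k^{-2}\,\E\big[\Delta_kM_t(2)\,g''(M_t(2))\big].
\]
The functions $g_k(r)=-k^2\sin((r-1)/k)$ are bounded in $C^2_b$. By \eqref{blow} and $M_t(2)=1+O(k)$, we have $\Lambda_k(g_k)\to\infty$. The uniform boundedness principle gives a single $g\in C_b^2$ for which $\Lambda_k(g)$ is unbounded. For this datum, $\delta^2u(\delta_2,x,2,s)$ has no second derivative in $x$ that is bounded in $(x,s)$.
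\end{example}

\begin{thebibliography}{99}
\bibitem{BC} A. Bain and D. Crisan, \emph{Fundamentals of Stochastic Filtering}, Springer, 2009.
\bibitem{BEHZ} E. Bayraktar, I. Ekren, X. He and X. Zhang, \emph{A comparison principle for Wasserstein PDEs with state- and law-dependent common noise}, arXiv:2606.04377.
\bibitem{Be} A. Bensoussan, \emph{Stochastic Control of Partially Observable Systems}, Cambridge University Press, 1992.
\bibitem{BLPR} R. Buckdahn, J. Li, S. Peng and C. Rainer, \emph{Mean-field stochastic differential equations and associated PDEs}, Ann. Probab. 45 (2017), 824--878.
\bibitem{CF} P.-E. Chaudru de Raynal and N. Frikha, \emph{Well-posedness for some non-linear diffusion processes and related PDE on the Wasserstein space}, arXiv:1811.06904.
\bibitem{DR} A. Debussche and M. Romito, \emph{Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise}, Probab. Theory Related Fields 158 (2014), 575--596.
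\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{FTT} A. Fadle, M. Talbi and N. Touzi, \emph{It\^o and It\^o--Wentzell chain rule for flows of conditional laws of continuous semimartingales: an easy approach}, arXiv:2404.11010.
\bibitem{FP} N. Fournier and J. Printems, \emph{Absolute continuity for some one-dimensional processes}, Bernoulli 16 (2010), 343--360.
\bibitem{Fr} A. Friedman, \emph{Stochastic Differential Equations and Applications}, Vol.~1, Academic Press, 1975.
\bibitem{Kr} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.
\bibitem{KX} T. G. Kurtz and J. Xiong, \emph{Particle representations for a class of nonlinear SPDEs}, Stochastic Process. Appl. 83 (1999), 103--126.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.
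\bibitem{LH} V. M. Lucic and A. J. Heunis, \emph{On uniqueness of solutions for the stochastic differential equations of nonlinear filtering}, Ann. Appl. Probab. 11 (2001), 182--209.
\bibitem{M} M. Martini, \emph{Kolmogorov equations on spaces of measures associated to nonlinear filtering processes}, arXiv:2107.11865.
\bibitem{M2} M. Martini, \emph{Kolmogorov equations on the space of probability measures associated to the nonlinear filtering equation: the viscosity approach}, arXiv:2202.11072.
\bibitem{Ro} M. Romito, \emph{A simple method for the existence of a density for stochastic evolutions with rough coefficients}, arXiv:1707.05042.
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\end{thebibliography}
\end{document}
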